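\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}
\newtheorem{Cor}[Th]{Corollary}
\def\e{\varepsilon}
\def\f{\varphi}
\def\k{\kappa}
\def\m{{\bf m}}
\def\stop{\hfill\rule{6pt}{6pt}\bigskip}
\title{On a problem of Bernstein and Erd\H os\footnote{AMS Classification 41A05, 30E10, 31A15.
Keywords: Lebesgue constants, optimal nodes, Widom's theory, Jordan curves and arcs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Since the work of Faber and Bernstein it has been asked how small the Lebesgue constant of polynomial interpolation can be. For a segment and for a circle the answer is known up to an error tending to zero. We find it for every finite system of smooth Jordan curves and arcs. The leading term is always $(2/\pi)\log n$. The second term is given by an eigenvalue problem when the set is connected, and in general it is an almost periodic sequence of Widom's type. We also find the exact constant term in the problem of Erd\H os and Tur\'an on the size of the Lebesgue function on a subinterval.
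\end{abstract}

\section{Bernstein's problem for Lebesgue constants}

The potential theory needed below (equilibrium measures, Green's functions, balayage) can be found in \cite{Ransford} and \cite{ST}.

Let $E_1,\ldots,E_p$ be disjoint, mutually exterior Jordan curves and arcs, and let $E$ be their union. We assume that they are smooth, by which we always mean $C^\infty$, endpoints included. For a set $X=\{x_1,\ldots,x_n\}\subset E$ of distinct nodes let $P$ be a polynomial of degree $n$ vanishing on $X$, and put
\[\ell_j(x)=\frac{P(x)}{P'(x_j)(x-x_j)},\qquad \lambda_X(x)=\sum_{j=1}^n|\ell_j(x)|.\]
The Lebesgue constant $\max_E\lambda_X$ is the norm of Lagrange interpolation at $X$. It is also the least $\Lambda$ such that $\max_E|Q|\le\Lambda\max_X|Q|$ for all polynomials $Q$ of degree less than $n$. The problem is to determine
\[\Lambda_n(E)=\inf_X\max_E\lambda_X.\]

On $[-1,1]$ Faber \cite{Faber} showed that the growth is logarithmic. Bernstein \cite{Bern} found the leading term $(2/\pi)\log n$, and Erd\H os \cite{Erdos} proved that the remainder is bounded. Their conjectured characterization of the optimal nodes was confirmed in \cite{Kilgore} and \cite{BP}, after which V\'ertesi \cite{V} obtained
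\begin{equation}\Lambda_n([-1,1])=\frac2\pi\left(\log n+\gamma+\log\frac4\pi\right)+o(1),\label{seg}\end{equation}
where $\gamma$ is Euler's constant. On the unit circle the roots of unity are optimal, as Erd\H os had conjectured (\cite{Brut}, \cite{BrP}), and (\ref{seg}) holds with $8/\pi$ in place of $4/\pi$.

Much less is known for other sets. Nodes with Lebesgue constant $O(\log n)$ have been constructed on a smooth curve (see \cite{Gaier}), on a smooth arc \cite{ZZ}, and on special unions of intervals (\cite{KS}, \cite{LS}). Tao \cite{Tao} has recently answered a question of Erd\H os and Tur\'an \cite{ET} by proving that
\begin{equation}\max_I\lambda_X\ge\frac2\pi\log n-C_I\label{tao}\end{equation}
for all $X\subset[-1,1]$ and every fixed subinterval $I$. This gives a lower bound for unions of real intervals. As far as we know, the second term of $\Lambda_n(E)$ has not been found for any system other than a segment or a circle.

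We solve this problem with the idea that Totik and Yuditskii \cite{TY} used for Chebyshev polynomials. On an arc a polynomial is asymptotically the sum of the two boundary values of one of Widom's functions \cite{W}. If these have equal modulus, the sum is a cosine of doubled amplitude. After this doubling, arcs and curves enter a single extremal problem, and its sharpness is proved by alternation and by counting the zeros that belong to each component. In \cite{TY} equal moduli came from the symmetry of $E$; for Chebyshev polynomials of a general analytic arc see \cite{BERW}. A node polynomial has all its zeros on $E$, and for this reason we shall need no symmetry. The sup norm problem of \cite{TY} has to be replaced by a different one, which we now describe.

Let $\nu$ be the equilibrium measure of $E$, and $\omega$ its density with respect to arc length. For a Lipschitz function $\f$ put
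\begin{equation}L\f(x)=\lim_{\e\to0}\left(\int_{y\in E,\ |y-x|>\e}\frac{\f(y)}{|x-y|}\,|dy|+2\f(x)\log\bigl(\e\,\omega(x)\bigr)\right).\label{L}\end{equation}
We shall see that $L\f$ extends continuously to the endpoints. Let $\Phi$ be the complex Green's function of the outer domain $\Omega$, with pole at infinity. For $\f>0$ let $R_\f$ be the multi-valued outer function in $\Omega$ with modulus $\f$ on $E$ (on both sides of the arcs). Define
\[\k_n=\inf\left\{\max_E\frac{L\f}{\f}\ :\ \f>0\hbox{ Lipschitz},\ \Phi^n/R_\f\hbox{ single-valued in }\Omega\right\}.\]

\begin{Th}\label{T1} The sequence $\k_n$ is bounded, and
\begin{equation}\Lambda_n(E)=\frac2\pi\bigl(\log(4n)+\gamma\bigr)+\frac{\k_n}\pi+o(1).\label{main}\end{equation}
\end{Th}

When $E$ is connected, the condition of single-valuedness is automatic, and $\k_n$ is the top of the spectrum of $L$. To state this, let
\[\k_E=\sup\left\{\int_Eg\,Lg\,|dx|\ :\ g\hbox{ real and smooth},\ \int_Eg^2|dx|=1\right\}.\]

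\begin{Th}\label{T2} We always have $\k_n\ge\k_E$. If $E$ is a single curve or arc, then $\k_n=\k_E$. For a single curve $\k_E\ge2\log(2/\pi)$, with equality only for circles.
\end{Th}

On a segment $L1=2\log(1/\pi)$, and on a circle $L1=2\log(2/\pi)$. So the two classical formulas are recovered; they are not used in the proof. With several components the second term need not have a limit.

\begin{Cor}\label{C3} If $p\ge2$ and $\nu(E_1),\ldots,\nu(E_p)$ are linearly independent over the rationals, then the limit points of $\k_n$ fill a nondegenerate interval with left endpoint $\k_E$. For $E=[-1,-a]\cup[a,1]$, $0<a<1$, the number $\k_n$ equals $\k_E$ for even $n$, and it equals a strictly larger constant for odd $n$.
\end{Cor}

Sections \ref{S2} and \ref{S3} contain the two halves of Theorem \ref{T1}. Theorem \ref{T2} and the corollary are proved in Section \ref{S4}. In the last section we return to the question of Erd\H os and Tur\'an, and replace (\ref{tao}) by the asymptotic equality (\ref{loc}).

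\section{Widom's classes and the upper estimate in Theorem \ref{T1}}\label{S2}

The letters $c,C$ denote positive constants that do not depend on $n$. We write $\nu_k=\nu(E_k)$ and $U^\sigma(x)=-\int\log|x-y|\,d\sigma(y)$. Let $d(x)$ be the smaller of $1$ and the distance from $x$ to the endpoints of the arcs.

Let $E^0_k$ be the unit circle if $E_k$ is a curve, and $[-2,2]$ if $E_k$ is an arc. Its points are written as $\xi=e^{i\theta}$ and $\xi=2\cos\theta$, respectively. Thus an arc is traversed twice, and smooth functions on it are the same as even smooth periodic functions of $\theta$. The equilibrium measure $\nu^0=\omega^0|d\xi|$ of $E_k^0$ is the image of $d\theta/2\pi$, and its potential vanishes on $E^0_k$. If $z$ is a smooth regular parametrization of $E$ by the disjoint union of the $E_k^0$, then
\begin{equation}\log|z(\xi)-z(\eta)|=\log|\xi-\eta|+B(\xi,\eta)\label{B}\end{equation}
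with a smooth $B$. Here the first term on the right is omitted when $\xi$ and $\eta$ lie on different components.

Consider measures $\sigma=z_*(v\nu^0)$. The kernel $-\log|\xi-\eta|$ multiplies the $m$-th Fourier coefficient of $v$, $m\ne0$, by $1/(2|m|)$ on the circle and by $1/|m|$ on the segment. By (\ref{B}) and M. Riesz' theorem on conjugate functions, $(v,t)\mapsto(U^\sigma\circ z+t,\sigma(E))$ is therefore a Fredholm map of index $0$ from $L^q(d\theta)\times{\mathbb R}$ to $W^{1,q}(d\theta)\times{\mathbb R}$, $1<q<\infty$. Moreover, $v$ is smooth if its image is. The map is injective, because a measure of total mass $0$ and energy $0$ vanishes. Hence it is invertible.

The preimage of $(0,1)$ gives $\nu$, so the corresponding $v$ is smooth. It is positive by the classical estimate $\omega\ge c\,d^{-1/2}$. (Near $E_k$ the Green's function of $\Omega$ dominates a multiple of that of the exterior of $E_k$. To the latter Kellogg's theorem applies, after opening an arc by the Joukowski map as in \cite[Section 11]{W}.) Taking $\nu_k^{-1}\int_0^\theta v$ as a new angle, we may assume that
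\begin{equation}\nu|_{E_k}=\nu_k\,z_*\nu^0.\label{par}\end{equation}
It also follows that for every smooth $u$ on $E$ there is a unique measure $\sigma_u$ of total mass $0$, with smooth density $d\sigma_u/d\nu$, such that
\begin{equation}U^{\sigma_u}=u-\int u\,d\nu\ \hbox{ on }E,\qquad
\left\|\frac{d\sigma_u}{d\nu}\right\|_{L^q(\nu)}\le C_q\|u\circ z\|_{W^{1,q}(d\theta)}.\label{sig}\end{equation}

Let $\tau_k$ be the measure $\sigma_u$ for the indicator $u$ of $E_k$, and put
\[\m(\f)=(m_1,\ldots,m_p),\qquad m_k=\int\log\f\,d\tau_k.\]
This vector lies in the hyperplane $\Pi=\{\sum m_k=0\}$. If $u=\log\f$ is smooth, then $m_k=\sigma_u(E_k)$ by Fubini's theorem, and $\log|\Phi^n/R_\f|=-U^{n\nu+\sigma_u}+{\rm const}$. So $\Phi^n/R_\f$ is single-valued precisely when all $n\nu_k+m_k$ are integers. The periods depend continuously on $u$ in the sup norm, so this remains true for Lipschitz $\f$.

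The locally constant $\f$ already produce every vector of $\Pi$. Indeed, if $u$ is locally constant and all $\sigma_u(E_k)$ vanish, then $\sigma_u$ has energy $\int u\,d\sigma_u=0$, and $u$ is constant.

\bigskip

Let $b_k=2\log(2/\pi)$ for a curve and $b_k=2\log(1/\pi)$ for an arc. Direct integration shows that this is the value of (\ref{L}) for the set $E^0_k$ and the function $1$. Changing variables and using (\ref{par}), we get for $x=z(\xi)\in E_k$
\begin{equation}\frac{L\f(x)}{\f(x)}=b_k+2\log\nu_k+\int_{E_k^0}\frac{G(\xi,\eta)-1}{|\xi-\eta|}|d\eta|+\int_{E\setminus E_k}\frac{\f(y)}{\f(x)}\frac{|dy|}{|x-y|},\label{model}\end{equation}
where
\[G(\xi,\eta)=\frac{\f(z(\eta))}{\f(z(\xi))}\,\frac{|z'(\eta)|\,|\xi-\eta|}{|z(\xi)-z(\eta)|},\qquad G(\xi,\xi)=1.\]
Hence $L\f$, and in particular $b=L1$, is continuous on $E$. Also,
\begin{equation}L\f(x)=b(x)\f(x)+\int_E\frac{\f(y)-\f(x)}{|x-y|}|dy|.\label{Lb}\end{equation}
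We use this formula for any integrable function that is Lipschitz near $x$.

For $\m\in\Pi$ let $\k(\m)$ be the infimum of $\max_E L\f/\f$ over the positive Lipschitz $\f$ with $\m(\f)=\m$. Evaluating (\ref{Lb}) at a minimum of $\f$ gives $\k(\m)\ge\min b$. The quotient $L\f/\f$ is convex in $\log\f$, so $\k$ is a finite convex function, and therefore it is continuous. We need the following truncation property.

\medskip\noindent{\bf (A)} {\it For every $a^*>0$ there are $c_0,K_0>0$ for which the following holds. Let $|a|\le a^*$, $0\le\e\le c_0$ and $K\ge K_0$. Suppose that $\Psi\ge0$, $\int_E\Psi|dx|=1$, that $\f=\min(\Psi,K)$ is Lipschitz, and that $L\Psi\le a\Psi+\e$ wherever $\Psi<K$. Then
\[\f\ge c_0,\qquad L\f\le(a+\e/c_0)\f,\qquad\int\log(\Psi/\f)\,d\nu\le CK^{-1/3},\]
and $L\f/\f\le C-\frac12\log K$ wherever $\f=K$.}\medskip

To see this, let $|E|$ be the length of $E$, and let $x_0$ be a minimum point of $\f$. Then $\f(x_0)\le1/|E|<K$, and by (\ref{Lb})
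\[a\f(x_0)+\e\ge b(x_0)\f(x_0)+\frac{1-|E|\f(x_0)}{{\rm diam}\,E}.\]
This gives $\f\ge c_0$ if $c_0$ is small. Where $\Psi<K$ we have $L\f\le L\Psi$. The set $\{\Psi>K/2\}$ has length at most $2/K$, so where $\f=K$ we have
\[\frac{L\f(x)}{\f(x)}\le b(x)-\frac12\left(\int_{|y-x|>1/K}\frac{|dy|}{|x-y|}-2\right)\le C-\frac12\log K,\]
which is less than $-a^*$ if $K_0$ is large. Finally, $\log(\Psi/\f)\le3(\Psi/K)^{1/3}$ and $\omega\in L^{3/2}(|dx|)$, so the integral estimate is H\"older's inequality. This proves (A).

By (A) the sets $\{\m:\k(\m)\le a\}$ are bounded. Consequently
\begin{equation}\k_n=\min\{\k(\m)\ :\ \m\in\Pi,\ n\nu_k+m_k\in{\mathbb Z}\hbox{ for all }k\},\label{kn}\end{equation}
and both $\k_n$ and the minimizing vectors stay bounded.

Near the endpoints we shall use the function $\psi=d^{-1/4}$. As $x$ tends to an endpoint,
\[\int_{d(y)\le2d(x)}\frac{|\psi(y)-\psi(x)|}{|x-y|}|dy|+\int_{d(y)>2d(x)}\frac{\psi(y)}{|x-y|}|dy|\le C\psi(x),\]
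whereas $\int_{d(y)>2d(x)}|dy|/|x-y|\to\infty$. Thus $L\psi/\psi\to-\infty$, and so
\begin{equation}L\psi\le a\psi+C(a^*)\qquad\hbox{for }|a|\le a^*.\label{bar}\end{equation}

\bigskip

We turn to the nodes. They are obtained by the familiar device of discretizing a measure.

\medskip\noindent{\bf (B)} {\it Let $\f>0$ be smooth. Suppose that along a sequence of $n$ there are integers $n_k$ with sum $n$ such that $(n_k-n\nu_k)_{k=1}^p\to\m(\f)$. Then there are node systems with
\[\lambda_X(x)\le\frac2\pi\bigl(\log(4n)+\gamma\bigr)+\frac{L\f(x)}{\pi\f(x)}+o(1)\]
uniformly on compact subsets of $E$ that contain no endpoint. On the whole of $E$ the same holds with an additional constant that depends only on $E$.}\medskip

Multiply $\f$ by locally constant factors tending to $1$, so that the resulting $\f_n$ satisfy $\m(\f_n)=(n_k-n\nu_k)_k$. For large $n$ the measure $\mu_n=n\nu+\sigma_{\log\f_n}$ is positive, and $\mu_n(E_k)=n_k$. As in (\ref{par}), write $\mu_n|_{E_k}=n_k(z_n)_*\nu^0$, where $z_n\to z$ with all derivatives. The nodes on $E_k$ will be the $z_n$-images of the zeros $\xi_j$ of
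\[P^0_k=\xi^{n_k}-1\quad\hbox{(curve)},\qquad P_k^0=2\cos n_k\theta\quad\hbox{(arc)}.\]
In both cases $|P^0_k|\le2$ on $E^0_k$, and $|(P_k^0)'(\xi_j)|=2\pi n_k\omega^0(\xi_j)$.

The zeros are equally spaced in $\theta$. Hence the sum over the nodes of the smooth kernel in (\ref{B}), formed with $z_n$, differs from its $\mu_n$-integral by $o(1)$, together with its $\xi$-derivative. That integral is $-U^{\mu_n}={\rm const}-\log\f_n$. Therefore, with a suitable normalization,
\[|P(z_n(\xi))|=|P^0_k(\xi)|\big/\tilde\f_n(z_n(\xi)),\qquad\xi\in E_k^0,\]
where $\tilde\f_n\to\f$ in $C^1(E)$.

Let $\ell_j^0$ and $\lambda^0_k$ be the fundamental polynomials and the Lebesgue function of the zeros of $P_k^0$, and let $x=z_n(\xi)\in E_k$. For a node on $E_k$ we have $|\ell_j(x)|=|\ell_j^0(\xi)|G_n(\xi,\xi_j)$, where $G_n(\xi,\xi)=1$ and $G_n\to G$ in $C^1$. The terms with $G_n-1$, and the terms from the other components, form Riemann sums for the two integrals in (\ref{model}), multiplied by $|P_k^0(\xi)|/2\pi$. The integrands are bounded, and they are continuous off the diagonal. So, uniformly on $E_k$,
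\begin{equation}\lambda_X(x)=\lambda_k^0(\xi)+\frac{|P_k^0(\xi)|}{2\pi}\left(\frac{L\f(x)}{\f(x)}-b_k-2\log\nu_k+o(1)\right).\label{up}\end{equation}

For the roots of unity, comparison with the harmonic series gives
\[\lambda^0_k\le\pi^{-1}|P_k^0|\log n_k+C.\]
The same follows on the segment from
\[\frac{2\sin\theta_j}{\cos\theta-\cos\theta_j}=\cot\frac{\theta_j-\theta}2+\cot\frac{\theta_j+\theta}2.\]
Together with (\ref{up}) this proves the last assertion of (B).

Away from the endpoints, suppose that $\theta$ divides the gap between two zeros in the ratio $\alpha:(1-\alpha)$, so that $|P^0_k|=2\sin\pi\alpha$. We sum over the zeros in a small fixed neighborhood of $\theta$, replace the remaining sum by an integral, and let the neighborhood shrink. This gives
\[\lambda_k^0=\frac{\sin\pi\alpha}\pi\bigl(2\log n_k+b_k+H(\alpha)+o(1)\bigr),\]
where
\begin{equation}H(\alpha)=\lim_{R\to\infty}\left(\sum_{l=1-R}^R\frac1{|l-\alpha|}-2\log R\right),\qquad H(1/2)=2(\log4+\gamma).\label{H}\end{equation}
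Thus $\pi\lambda_X=\sin\pi\alpha\,(2\log n+H(\alpha)+L\f/\f+o(1))$. Since $H(\alpha)\sin\pi\alpha$ is bounded, the bound in (B) is clear if $1-\sin\pi\alpha\ge(\log n)^{-1/2}$. Otherwise $\alpha=1/2+o(1)$, and the bound follows from (\ref{H}). This proves (B).

It is enough to prove the upper estimate in (\ref{main}) along subsequences on which the minimizing vectors in (\ref{kn}) converge, say to $\m$. Take a nearly extremal $\f_0$ for $\k(\m)$. By (\ref{bar}) we can apply (A) to the normalized function $\f_0+t\psi$, with $t$ small and $K$ large. For the resulting $\f$ the vector $\m(\f)$ is as close to $\m$ as we wish, $L\f/\f$ exceeds $\k(\m)$ by as little as we wish, and near the endpoints $L\f/\f\le C-\frac12\log K$.

Approximate $\f$ uniformly by smooth functions with bounded Lipschitz constants. By (\ref{Lb}) this also approximates $L\f$ uniformly. Then restore the equality $\m(\f)=\m$ by a locally constant factor close to $1$. Such a factor affects only the last integral in (\ref{model}), which is at most $C/c_0$. Now (B) applies. For large $K$ the additional constant near the endpoints is absorbed, and the upper estimate follows.\stop

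\section{Alternation and the lower estimate in Theorem \ref{T1}}\label{S3}

We shall extract an almost admissible $\f$ from an arbitrary good system of nodes. The starting point is the classical symmetry of the resultant of a polynomial and its derivative. Because zeros and extrema alternate, it has the following localized form.

\medskip\noindent{\bf (C)} {\it Let $T(\theta)=\prod_{k=1}^N2\sin\frac{\theta-\theta_k}2$, where $\theta_1<\cdots<\theta_N<\theta_{N+1}=\theta_1+2\pi$, and let $\eta_k$ be the zero of $T'$ in $(\theta_k,\theta_{k+1})$. Suppose that the number of zeros of $T$ in any interval of length $t<2\pi$ differs from $Nt/2\pi$ by at most $\Delta$, where $\Delta\ge1$. Then $\|\log|T|\|_{L^2}\le C\Delta$, and for every smooth periodic $\chi$}
\[\left|\sum_k\chi(\eta_k)\log|T(\eta_k)|-\sum_k\chi(\theta_k)\log\frac{2|T'(\theta_k)|}N\right|\le C_\chi\Delta.\]

Put $p_m=\sum e^{im\theta_k}$ and $q_m=\sum e^{im\eta_k}$. The counting functions of the $\theta_k$ and of the $\eta_k$ differ by at most $1$, so Parseval's identity gives
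\begin{equation}\sum_{m\ne0}\frac{|p_m|^2}{m^2}\le C\Delta^2,\qquad\sum_{m\ne0}\frac{|q_m-p_m|^2}{m^2}\le C.\label{pars}\end{equation}
We have $\log|2\sin(t/2)|=-\sum e_me^{imt}$, where $e_0=0$ and $e_m=1/(2|m|)$. So the first inequality is the $L^2$ estimate.

Comparing leading coefficients, we find $2|T'(\theta)|/N=\prod|2\sin\frac{\theta-\eta_j}2|$. The difference in (C) is therefore
\[\sum_{j,k}\bigl(\chi(\eta_j)-\chi(\theta_k)\bigr)\log\left|2\sin\frac{\eta_j-\theta_k}2\right|.\]
The kernel here is continuous and antisymmetric, so the sum would vanish if each $\eta_j$ were replaced by $\theta_j$. For $\chi=e^{il\theta}$, $l\ge1$, it thus equals
\[\sum_m(e_m-e_{m-l})(q_m-p_m)p_{l-m}.\]
The term $m=0$ vanishes. For $m\ne0,l$ we have $|e_m-e_{m-l}|\le l/|m(m-l)|$, so by (\ref{pars}) these terms contribute $O(l\Delta)$. The term $m=l$ is $N(q_l-p_l)/2l$.

To estimate it, note that $(p_l-q_l)/l$ is the $l$-th Taylor coefficient of the logarithm of
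\[\prod_k\frac{1-we^{i\eta_k}}{1-we^{i\theta_k}}=\frac1N\sum_k\frac{1+we^{i\theta_k}}{1-we^{i\theta_k}}.\]
(The two sides have the same zeros, poles and value at $0$.) On $|w|=1-1/(2l)$ integration by parts shows that the right side differs from $1$ by at most $Cl\Delta/N$. If this is at most $1/2$, Cauchy's estimate gives $|q_l-p_l|\le Cl^2\Delta/N$. Otherwise the same bound follows from $|q_l-p_l|\le2\pi l$. So the whole sum is $O(l\Delta)$, and expanding $\chi$ in a Fourier series proves (C).

\bigskip

With the last section in view, we treat two cases together: either $J=E$, or $E=[-1,1]$ and $J$ is a closed subinterval of $(-1,1)$. Fix a sequence of node systems $X\subset E$ with
\begin{equation}\Lambda:=\max_J\lambda_X\le\frac2\pi\log n+C.\label{good}\end{equation}
We use Pommerenke's inequality \cite{Pom}: on a continuum, $\max|Q'|\le Cn^2\max|Q|$ for polynomials of degree at most $n$. Applied to the $\ell_j$, it shows that the nodes on $J$ are at least $cn^{-3}$ apart. If $J=E$, we may also assume that $d(x_j)\ge n^{-10}$ for all $j$. Indeed, by the same inequality, moving the offending nodes by $O(n^{-10})$ increases $\Lambda$ by at most $o(1)$.

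Normalize $P$ by $\max_J|P|=1$, and put $f=\log|P|$. Evaluating $\ell_j$ at a point of $J$ where $|P|=1$, and then using $\sum\ell_j=1$, we get
\begin{equation}|P'(x_j)|\ge c/n\quad\hbox{for all }j,\qquad|P(x)|\ge cn^{-2}{\rm dist}(x,X)\quad\hbox{for }x\in{\mathbb C}.\label{crude}\end{equation}
Also $|P'|\le Cn^2$ on $J$. Let $\nu_J$ be the equilibrium measure of $J$. The set where ${\rm dist}(x,X)<t$ has $\nu_J$-measure at most $Cn\sqrt t$. Hence $\|f\|_{L^q(\nu_J)}\le C_q\log n$ for every finite $q$.

As in Blatt's work \cite{Blatt}, such bounds force a small discrepancy. Let $\mu^*$ be the counting measure of $X$, with the nodes outside $J$ swept onto $J$. By (\ref{sig}), applied to $J$,
\begin{equation}\int u\,d\mu^*-n\int u\,d\nu_J=\sum_jU^{\sigma_u}(x_j)=-\int f\,d\sigma_u.\label{test}\end{equation}
Squeeze the indicator of a subarc between two smooth functions that pass from $0$ to $1$ on $\theta$-intervals of length $1/n$. Their $W^{1,q}$ norms are $O(n^{1-1/q})$, and $q>1$ is arbitrary. So by H\"older's inequality there is a $D=D_n$, with $\log^2n\le D=n^{o(1)}$, such that
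\begin{equation}\left|\#(X\cap\Gamma)-n\int_\Gamma\omega_n|dx|\right|\le D\qquad\hbox{for all subarcs }\Gamma\subset J.\label{disc}\end{equation}
Here $n\omega_n$ is the density of $n\nu_J$ minus that of the swept measure. In particular, $\omega_n=\omega$ if $J=E$.

Let $J(\delta)$ be the set of points of $J$ at distance at least $\delta$ from the endpoints of $J$. Let $n^{-1/10}\le\delta\le1$, and assume that on $J(\delta/4)$
\begin{equation}(1-o(1))\omega\le\omega_n\le C/\delta,\qquad|\omega_n'|\le C\omega_n/\delta.\label{dens}\end{equation}
For $J=E$ this holds by (\ref{par}). We claim the following.

\medskip\noindent{\bf (D)} {\it There is a function $\f$, positive and Lipschitz on $J(\delta)$ and zero elsewhere, such that uniformly on $J(2\delta)$}
\[\frac{L\f}\f\le\pi\Lambda-2\bigl(\log(4n)+\gamma\bigr)+o(1).\]

Number the nodes consecutively on each component, cyclically on the curves, and let $s_j$ be the arc length coordinate of $x_j$. Let $y_j$ be a point between $x_j$ and $x_{j+1}$ where $|P|$ is largest. Put
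\[h_j=\frac1{n\omega_n(x_j)},\qquad\rho_j=\frac{h_j|P'(x_j)|}\pi.\]
For a cosine with zeros $h_j$ apart, $\rho_j$ would be the amplitude. By (\ref{crude}) and the separation of the nodes, $\log\rho_j$ and $f(y_j)$ are $O(\log n)$ on $J(\delta/4)$.

Let $M=[\sqrt n]$ and $\e=n^{-2/5}$. We write $\approx$ for equality up to a factor $1+O(n^{-1/10})$. If $x_j\in J(\delta/2)$, then by (\ref{disc}) and (\ref{dens})
\begin{equation}s_{j+l}=s_j+lh_j+O(\e Mh_j),\qquad h_{j+l}=h_j(1+O(\e)),\qquad|l|\le3M.\label{pos}\end{equation}
Fix a smooth even $\chi\ge0$, not identically zero, with support in $[-\pi/2,\pi/2]$. Let the weights $w_l$ be proportional to $\chi(\pi l/2M)$ and have sum $1$. We first show that
\begin{equation}\prod_l|P(y_{j+l})|^{w_l}\approx\prod_l\rho_{j+l}^{w_l}=:\frac1{\f_j}.\label{amp}\end{equation}

Near $x_j$ use the variable $\theta=\pi(s-s_j)/(2Mh_j)$, where $s$ is arc length. The node $x_{j+l}$ becomes $\theta_l=\pi l/2M+O(\e)$. Form $T$ from the $N=4M(1+O(\e))$ nodes in $[-\pi,\pi)$. Then (C) applies with $\Delta=C\e N$.

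On $[-2,2]$ write $f=\log|T|+V$. Each of these $N$ nodes contributes $O(1)$ to $V''$. Any other node, at distance $r$ from $x_j$, contributes $O((Mh_j/r)^2)$. For $Mh_j\le r\le c\delta$ there are $O(r/h_j)$ nodes within distance $r$ of $x_j$. Therefore
\[|V''|\le CN+Cn(Mh_j/\delta)^2\le CN.\]
By (\ref{crude}) and (C), $\|V\|_{L^1[-2,2]}\le C\log n+C\e N\le C\e N$. We use the elementary inequality $\|V'\|_\infty\le C(t\|V''\|_\infty+t^{-2}\|V\|_1)$ with $t=\e^{1/3}$, and obtain
\[|V|+|V'|\le C\e^{1/3}N\qquad\hbox{on }[-2,2].\]

For the gaps in $[-2,2]$ it follows that $\log|T(\eta_l)|=O(\e^{1/3}N)$, and that
\[r_l:=\log\frac{|P(y_{j+l})|}{\rho_{j+l}}=\log|T(\eta_l)|-\log\frac{2|T'(\theta_l)|}N+O\bigl(\e+\e^{1/3}N(\theta_{l+1}-\theta_l)\bigr).\]
Since $\sum|\chi(\eta_l)-\chi(\theta_l)|\le C$, (C) gives $\sum\chi(\theta_l)r_l=O(\e^{1/3}N)$. Finally, $r_l=O(\log n)$ and $\chi(\theta_l)=\chi(\pi l/2M)+O(\e)$. Hence $\sum w_lr_l=O(\e^{1/3})$, which proves (\ref{amp}).

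Next we average the points themselves. Let $\bar x_j$ be the point with arc length coordinate $\sum w_ls_{j+l}$, and form $\bar y_j$ from the $y_{j+l}$ in the same way. Then $\bar y_j$ lies between $\bar x_j$ and $\bar x_{j+1}$. We have $\sum|w_l-w_{l-1}|\le C/M$. So by (\ref{pos}) the arc from $\bar x_j$ to $\bar x_{j+1}$ has length
\[\sum_l(w_{l-1}-w_l)s_{j+l}\approx h_j,\]
and also $|\log(\f_{j+1}/\f_j)|\le C(\log n)/M$. Define $\f$ on $J(\delta)$ by $\f(\bar x_j)=\f_j$ and linear interpolation of $\log\f$.

For $x_j,x_k\in J(\delta/2)$ we have
\begin{equation}\prod_l|y_{j+l}-x_{k+l}|^{w_l}\le\sum_lw_l|y_{j+l}-x_{k+l}|\le(1+Cn^{-1/4})|\bar y_j-\bar x_k|.\label{dist}\end{equation}
If $|\bar y_j-\bar x_k|\ge n^{-1/4}$, the second inequality holds because all the points lie within $Cn^{-1/2}$ of their averages. In the opposite case we bound each chord by its arc. These arcs all have the same orientation, so their mean length is exactly the length of the arc between $\bar y_j$ and $\bar x_k$.

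Let $k$ run over the nodes in $J(\delta/2)$. H\"older's inequality, (\ref{amp}) and (\ref{dist}) give
\begin{align}\Lambda&\ge\prod_l\left(\sum_k|\ell_{k+l}(y_{j+l})|\right)^{w_l}\ge\sum_k\prod_l|\ell_{k+l}(y_{j+l})|^{w_l}\nonumber\\
&\ge\frac{1-Cn^{-1/10}}\pi\sum_k\frac{h_k\f_k}{\f_j|\bar y_j-\bar x_k|}.\label{hold}\end{align}

Let $x\in J(2\delta)$ lie between $\bar x_j$ and $\bar x_{j+1}$. Let $\bar y_j$ divide this arc in the ratio $\alpha:(1-\alpha)$, and put $R=[n^{1/4}]$. Up to a factor $\approx1$, the terms of the last sum with $j-R<k\le j+R$ give
\[\sum_{l=1}^R\left(\frac1{l-\alpha}+\frac1{l-1+\alpha}\right)\ge\sum_{l=1}^R\frac2{l-1/2}=2\bigl(\log(4R)+\gamma\bigr)+o(1).\]
Every other term is $\approx$ the integral of $\f(y)/(\f(x)|x-y|)$ over the arc from $\bar x_k$ to $\bar x_{k+1}$, or it is larger, if that arc is not contained in $J(\delta)$. These arcs cover $J(\delta)$ except for an arc about $x$ whose ends are at distance $\approx Rh_j$ from $x$. On the omitted arc $|(\log\f)'|\le C(\log n)/(Mh_j)$. By (\ref{L}) and (\ref{dens}), the integrals therefore add up to
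\[\frac{L\f(x)}{\f(x)}-2\log\bigl(Rh_j\omega(x)\bigr)+o(1)\ge\frac{L\f(x)}{\f(x)}+2\log\frac nR-o(1).\]
All terms in (\ref{hold}) are positive and $\Lambda=O(\log n)$, so the factors $\approx1$ cost only $o(1)$. This proves (D).

\bigskip

For the rest of the section $J=E$, and $n_k$ is the number of nodes on $E_k$. We have to find the class of $\f$. By (\ref{test})
\begin{equation}n_k-n\nu_k=-\int f\,d\tau_k.\label{count}\end{equation}
This involves the mean of $\log|P|$, whereas $\f$ was made from the amplitudes. The two are related by the doubling.

\medskip\noindent{\bf (E)} {\it For every smooth $u$ on $E$}
\[{\cal D}(u):=\frac1n\sum_ju(x_j)\log\rho_j-\int u\log(2|P|)\,d\nu\to0.\]

It is enough to show that ${\cal D}(1)\le o(1)$, and that ${\cal D}(u)\ge-o(1)$ for $u\ge0$. The general case then follows by considering $C\pm u$. Note that now $\log\rho_j=O(\log n)$ for all nodes.

On $E_k$ we return to the angle $\theta$ of (\ref{par}). By (\ref{B}), $f=\log|T|+V$, where $T$ is a product of sines as in (C). It has $N=n_k$ zeros $\theta_j$ for a curve, and $N=2n_k$ zeros $\pm\theta_j$ for an arc. Up to a constant, $V$ is the sum of the kernel $B$ over the nodes. The $\nu$-integral of $B$ is constant, so $|V'|\le CD$ by (\ref{disc}). For both kinds of components (\ref{par}) gives
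\[\rho_j=\bigl(1+O(D/n)\bigr)\frac{2|T'(\theta_j)|}Ne^{V(\theta_j)}.\]
By Hadamard's inequality for the Vandermonde determinant, the product of $|T'|$ over the $N$ zeros is at most $N^N$. The average of $V$ over these zeros is within $O(D^2/N)$ of its mean, which is also the mean of $f$. Summing over $k$ we obtain ${\cal D}(1)\le o(1)$.

For the other inequality let $u\ge0$, let $r=D^2/n$, and put
\[S(x)=\sum_j\frac1{|P'(x_j)|(|x-x_j|+r)}.\]
Then $|P|S\le\Lambda$ and $\log S=O(\log n)$ on $E$, and $\log S$ has Lipschitz constant at most $1/r$. On $E_k$ write $\log(|P|S/\Lambda)=\log|T|+W$. The function $W$ has Lipschitz constant $O(n/\log^4n)$. So its conjugate function $\widetilde W$ varies by $o(1)$ on intervals of length $O(1/N)$.

Let $F$ be the outer function in the unit disk with boundary modulus $|T|e^W\le1$. Up to a constant of modulus $1$ its boundary values are $e^{iN\theta/2}Te^{W+i\widetilde W}$. Take arbitrary angles $\theta^*=\theta_n^*$, and consider $F(e^{i(\theta^*+2\zeta/N)})$ in the upper half plane. After multiplication by suitable constants of modulus $1$, every weak-star limit $F^*$ of these functions is such that $g(\zeta)=e^{-i\zeta}F^*(\zeta)$ is real on the real axis. By reflection, $g$ is a real entire function of exponential type at most $1$, and $|g|\le1$ on the real axis.

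For such functions $|g(iy)|\le\cosh y$, by a theorem of Duffin and Schaeffer \cite{DS}. Hence, for fixed $y>0$,
\[\max_{|w|=e^{-2y/N}}|F(w)|\le\frac{1+e^{-2y}}2+o(1).\]
Now $\log|F|$ is the Poisson integral of a function of $L^1$ norm $O(\log n)$, while the Poisson integral of $u$ at this radius differs from $u$ by $O(1/N)$. We integrate against $u$, and let first $n$ and then $y$ tend to infinity. The result is
\begin{equation}\int u\log(2|P|)\,d\nu\le-\int u\log(S/\Lambda)\,d\nu+o(1).\label{two}\end{equation}

It remains to estimate $S$ from below. Put $\delta_1=\log^{-4}n$ and $t=\log^{-8}n$. Let $A(x,y)=1/(|x-y|+r)$ if $|x-y|<t$, and $A(x,y)=0$ otherwise. Since $D=n^{o(1)}$, we have $Z:=2\log(t/r)\sim2\log n$. For $x\in E(\delta_1/2)$ both
\[\int_EA(x,y)|dy|\qquad\hbox{and}\qquad\sum_jh_jA(x,x_j)\]
equal $Z(1+O(\log^{-2}n))$; by (\ref{disc}) they differ by $O(D/(nr))$. As $\pi S(x)\ge\sum_jh_jA(x,x_j)/\rho_j$, Jensen's inequality gives
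\[\log S(x)\ge\log\frac Z\pi-\frac1Z\sum_jh_jA(x,x_j)\log\rho_j-o(1).\]

Integrate this over $E(\delta_1)$ against $u\,d\nu$. If $x_j\in E(2\delta_1)$, the coefficient of $-\log\rho_j$ becomes $(u(x_j)+O(\log^{-2}n))/n$. For the other $O(n\log^{-2}n)$ nodes it is $O(1/n)$. Moreover, $\nu(E\setminus E(\delta_1))=O(\log^{-2}n)$, and $Z/\pi\ge(1-o(1))\Lambda$ by (\ref{good}). Thus
\[-\int u\log(S/\Lambda)\,d\nu\le\frac1n\sum_ju(x_j)\log\rho_j+o(1).\]
With (\ref{two}) this gives ${\cal D}(u)\ge-o(1)$, and (E) is proved.

\bigskip

We can now finish. Take node systems with $\Lambda=\Lambda_n(E)+o(1)$; they satisfy (\ref{good}) by Section \ref{S2}. Let $\f$ be the function constructed in (D) for $\delta=n^{-1/10}$. Each arc from $\bar x_j$ to $\bar x_{j+1}$ has $\nu$-measure $\approx1/n$, and $\log\f_j$ is an average of the numbers $-\log\rho_{j+l}=O(\log n)$. Only $O(n\sqrt\delta)$ nodes lie outside $E(2\delta)$. So (E) with $u=d\tau_k/d\nu$, together with (\ref{count}) and $\tau_k(E)=0$, yields
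\begin{equation}\int_{E(\delta)}\log\f\,d\tau_k=n_k-n\nu_k+o(1).\label{class}\end{equation}
This remains true when we normalize $\f$ to have integral $1$, since the logarithm of the normalizing factor is $O(\log n)$.

Let $a_n$ be the larger of $\min b-1$ and the right side in (D). This is a bounded sequence. Let $\Psi$ be $\f+\delta^{1/8}\psi$, divided by its integral $1+o(1)$. Outside $E(3\delta)$ it tends to infinity uniformly. So for fixed large $K$, (D) and (\ref{bar}) allow us to apply (A), and $\f^*=\min(\Psi,K)$ satisfies
\[\f^*\ge c_0,\qquad L\f^*\le(a_n+o(1))\f^*.\]
On $E(\delta^{1/4})$ we have $\delta^{1/8}\psi\to0$, and therefore $\log\Psi=\log\f+o(1)$. The rest of $E$ has $\nu$-measure $O(\delta^{1/8})$. By (\ref{class}) and (A),
\[\m(\f^*)=(n_k-n\nu_k)_{k=1}^p+O(K^{-1/3})+o(1).\]
Since $\k(\m(\f^*))\le a_n+o(1)$, these vectors lie in a fixed bounded set, on which $\k$ is uniformly continuous. Letting $K\to\infty$, we get from (\ref{kn}) that $\k_n\le a_n+o(1)$. As $\k_n\ge\min b$, for large $n$ the number $a_n$ must be the right side in (D). This is the lower estimate in (\ref{main}).\stop

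\section{The quadratic form and Theorem \ref{T2}}\label{S4}

We show that
\begin{equation}\min_\Pi\k=\k_E,\label{DV}\end{equation}
which gives the first two assertions of Theorem \ref{T2}. Formulas of this kind for a principal eigenvalue are well known, see \cite{DV}. The point to check is that Lipschitz functions suffice.

If $\f$ is positive and Lipschitz, then by (\ref{Lb})
\begin{equation}\int g^2\frac{L\f}\f|dx|-\int g\,Lg\,|dx|=\iint\frac{g(x)^2\f(y)/\f(x)-g(x)g(y)}{|x-y|}|dx||dy|\ge0,\label{pic}\end{equation}
as one sees by symmetrizing the integrand. Hence $\k\ge\k_E$. The same proof works for a bounded $\f\ge0$ that is positive and Lipschitz near the support of $g$.

Conversely, let $a>\k_E$. For Lipschitz $g$
\[\int g\,(a-L)g\,|dx|=\int(a-b)g^2|dx|+\frac12\iint\frac{(g(x)-g(y))^2}{|x-y|}|dx||dy|.\]
This form dominates a multiple of $\int g^2$, and it does not increase when $g$ is replaced by $|g|$. So the functional $\int g(a-L)g-2\int g$ has a nonnegative minimizing sequence. That sequence converges in $L^2$ to some $\f_0\ge0$ with
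\begin{equation}\int\f_0\,(a-L)g\,|dx|=\int g\,|dx|\qquad\hbox{for all smooth }g.\label{weak}\end{equation}

To smooth $\f_0$, we pass from a function $\f$ to $v=|z'|\,\f\circ z$. By (\ref{model}) the operator $L$ becomes $L^0+{\cal K}$, where
\[L^0v(\xi)=(b_k+2\log\nu_k)v(\xi)+\int_{E^0_k}\frac{v(\eta)-v(\xi)}{|\xi-\eta|}|d\eta|,\qquad\xi\in E^0_k,\]
and ${\cal K}$ has a bounded kernel that is continuous off the diagonal. In particular, ${\cal K}$ maps $L^2$ boundedly into the continuous functions. On the circle $L^0$ is diagonal in the Fourier basis. On the segment it is symmetric and does not raise the degree of a polynomial, so it is diagonal in the Legendre basis (this goes back to Tuck \cite{Tuck}).

Let $v_0$ correspond to $\f_0$. By (\ref{weak}), $(a-L^0)v_0=|z'|+{\cal K}v_0$ coefficientwise, and the right side is continuous. Let $v_r$ be the Abel means of the Fourier or Legendre series of $v_0$. They are smooth and nonnegative, and $(a-L^0-{\cal K})v_r\to|z'|$ uniformly as $r\to1$. We obtain a smooth $\f\ge0$ with $(a-L)\f\ge1/2$. Adding a small constant makes it positive, and (\ref{DV}) follows.

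Now let $E$ be a single curve. We may take for $z$ the exterior conformal map. For the test function $g\circ z=|z'|^{-1/2}$, formula (\ref{model}) gives
\[\k_E\ge2\log\frac2\pi+\frac1{2\pi}\iint\frac{G-1}{|\xi-\eta|}|d\xi||d\eta|,\qquad
G^2=\left|\frac{z'(\xi)z'(\eta)(\xi-\eta)^2}{(z(\xi)-z(\eta))^2}\right|.\]
For fixed $\eta/\xi$, the expression under the modulus sign is analytic and zero-free in $|\xi|>1$, and it equals $1$ at infinity. So $\log G$ has mean value $0$, and the double integral is nonnegative because $G-1\ge\log G$. If it vanishes, then that expression is identically $1$. Letting $\eta\to\xi$, we then see that the Schwarzian derivative of $z$ vanishes, so $E$ is a circle.\stop

For Corollary \ref{C3} we need to know that $\k$ attains its minimum at only one point. Suppose that $\k(\m)=\k(\m')=\k_E$, and fix a large $K$. For each small $\e>0$, (A) provides $\f_1,\f_2$ with values in $[c_0,K]$ and with $L\f_j\le(\k_E+\e)\f_j$, whose vectors lie within $CK^{-1/3}$ of $\m$ and $\m'$. For $\f=\sqrt{\f_1\f_2}$ we have by (\ref{Lb})
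\[\frac{L\f(x)}{\f(x)}\le\k_E+\e-\frac12\int_E\left(\sqrt{\frac{\f_1(y)}{\f_1(x)}}-\sqrt{\frac{\f_2(y)}{\f_2(x)}}\right)^2\frac{|dy|}{|x-y|}.\]
By (\ref{DV}) the left side is at least $\k_E$ at some $x$. So the bounded function $\log(\f_1/\f_2)$ is within $C_K\sqrt\e$ of a constant in $L^2(|dy|)$. Letting $\e\to0$, and then $K\to\infty$, we get $\m=\m'$.

By (\ref{kn}), $\k_n$ is the value at $(-n\nu_1,\ldots,-n\nu_p)$ of a continuous function on the torus $\{\m\in{\mathbb R}^p/{\mathbb Z}^p:\sum m_k=0\}$. This function takes its minimum $\k_E$ at exactly one point. The first assertion of the corollary now follows from Kronecker's theorem. For two symmetric intervals $\nu_1=\nu_2=1/2$, and by symmetry the minimum point is $\m=0$. This gives the second assertion.\stop

\section{Subinterval case}

Here the nodes are free to lie anywhere in $E=[-1,1]$, but the Lebesgue function is measured only on a nondegenerate closed interval $I\subset(-1,1)$. Let $\hat g(t)=(2\pi)^{-1/2}\int g(x)e^{-itx}dx$, and put
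\[e(I)=\inf\left\{\int_{\mathbb R}|\hat g(t)|^2\log|t|\,dt+\int_Ig(x)^2\log\sqrt{1-x^2}\,dx\right\},\]
where $g$ runs over the real smooth functions with $\int g^2=1$ and with support in the interior of $I$. The first integral is half of the quadratic form of the logarithmic Laplacian, see \cite{CW}.

\begin{Th}\label{T4} As $n\to\infty$,
\begin{equation}\inf_{X\subset[-1,1],\ \#X=n}\ \max_I\lambda_X=\frac2\pi\left(\log\frac{4n}\pi-e(I)\right)+o(1).\label{loc}\end{equation}
\end{Th}

\noindent{\bf Proof.} We have $\omega(x)=1/(\pi\sqrt{1-x^2})$, and
\[\int_{|x|>\e}\frac{e^{itx}}{|x|}dx+2\log\e\to-2\gamma-2\log|t|\qquad(\e\to0).\]
So the supremum of $\int g\,Lg$ over the above functions is $\k_I=-2(\gamma+\log\pi+e(I))$. We have to prove (\ref{main}) for the present problem, with $\k_I$ in place of $\k_n$.

Let $a>\k_I$. By dilating the test functions we see that $a>\k_{I'}$ for some closed interval $I'\subset(-1,1)$ that contains $I$ in its interior. The argument leading to (\ref{weak}) gives a function $\f_0\ge0$, supported in $I'$, that satisfies (\ref{weak}) for all smooth $g$ supported inside $I'$. Let $\f_r$ be the convolution of $\f_0$ with a smooth probability density supported in $[-r,r]$. The operator $L-2\log\omega$ commutes with translations, so
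\[L\f_r\le(a+Cr)\f_r-1\qquad\hbox{on }I.\]
Add a small constant to $\f_r$ and apply (B). This gives the upper estimate.

For the lower estimate we may assume (\ref{good}) with $J=I$. We check (\ref{dens}) for fixed $\delta>0$. The harmonic measures of $\overline{\mathbb C}\setminus I$ with real poles have densities that are uniformly bounded on $I(\delta/4)$, together with their derivatives. So the same is true of $\omega_n$, and only the lower bound needs a proof.

From any subsequence we can select a further one on which $\omega_n$ converges locally uniformly inside $I$, the normalized counting measures of the nodes converge to some $\mu$, and $f/n\to u={\rm const}-U^\mu$ off $[-1,1]$. By (\ref{disc}) the limit of $\omega_n$ is the density of $\mu$ inside $I$. Let $g_E$ and $g_I$ be the Green's functions of the complements of $E$ and $I$ with pole at infinity. By (\ref{crude}) we have $u\ge0$, and so $u\ge g_E$ by the minimum principle. The Bernstein--Walsh inequality gives $u\le g_I$. Thus $u$ vanishes on $I$, and there the density of $\mu$ is
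\[\frac1\pi\frac{\partial u}{\partial y}(x+i0)\ge\frac1\pi\frac{\partial g_E}{\partial y}(x+i0)=\omega(x).\]
This proves (\ref{dens}).

Now (D) and (\ref{pic}) show that
\[\int g\,Lg\,dx\le\pi\Lambda-2\bigl(\log(4n)+\gamma\bigr)+o(1)\]
for every normalized smooth $g$ supported in $I(2\delta)$. Since $\delta$ and $g$ are arbitrary, the lower estimate follows.\stop

\end{document}
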